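\documentclass[reprint,aip,jmp,a4paper,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ev}{\varepsilon}

\begin{document}

\title{Colliding Eigenvalues and Non-Degenerate Singularities of Bi-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of the characteristic polynomial of a recursion operator on a symplectic manifold Poisson commute. Bolsinov, Konyaev and Matveev have asked whether the singularities of the resulting integral map can be non-degenerate in the sense of Eliasson. We determine all its non-degenerate singular points, for smooth structures and in every dimension and corank. Every Williamson type occurs, but an eigenvalue that contributes to a non-degenerate singularity never collides with another one, and the structure is locally a direct product. For analytic structures the same conclusion holds at every simple singularity of corank one, and it fails at the first non-simple ones. On a closed manifold, non-degeneracy of all singular points excludes focus-focus points and forces the real Pontryagin classes to vanish.
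\end{abstract}

\maketitle

\section{Introduction}
\label{sec/intro}

A \emph{bi-Hamiltonian structure} on a $2n$-dimensional symplectic manifold $(M,\omega)$ is a field $R$ of endomorphisms of $TM$ (the \emph{recursion operator}) with vanishing Nijenhuis torsion, such that $\omega_1=\omega(R\,\cdot,\cdot)$ is a closed $2$-form. The characteristic polynomial of $R$ is the square of
\begin{align*}
  \chi(t)=\frac{(t\omega-\omega_1)^n}{\omega^n}=t^n-\sigma_1t^{n-1}-\dots-\sigma_n .
\end{align*}
The functions $\sigma_1,\dots,\sigma_n$ Poisson commute, and they are integrals of every system that is Hamiltonian for both forms \cite{Magri,MagriMorosi}. We call $F=(\sigma_1,\dots,\sigma_n)$ the \emph{integral map}. We write $\chi_x$ for the polynomial at $x\in M$, and we count multiplicities of eigenvalues as roots of $\chi_x$.

These structures are well understood away from their singularities. Turiel classified them near generic points \cite{Turiel}. Brouzet and Fernandes found the restrictions that they impose on the actions near a Liouville torus \cite{Brouzet,Fernandes}. For pencils of \emph{degenerate} Poisson brackets whose Casimir functions form an integrable system, the singularities were studied by Bolsinov and Oshemkov \cite{BO}, and a criterion for non-degeneracy was given by Bolsinov and Izosimov \cite{BI}. That theory does not apply to symplectic pencils, where the integrals come from eigenvalues and not from Casimir functions.

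In their recent list of problems, Bolsinov, Konyaev and Matveev \cite{Problems} draw attention to the singularities of $F$ and ask whether they can be non-degenerate in the sense of Eliasson \cite{Eliasson,BF}. Where all eigenvalues are simple, the splitting theorem for Nijenhuis operators \cite{BKM} reduces the question to one real or complex degree of freedom. The difficulty lies at the points where eigenvalues collide. There the eigenvalues need not be smooth functions, the Jordan type of $R$ can change, and no general normal form is available.

In this paper we answer the question with no assumption on the algebraic type of $R$. We call a root $c\in\setC$ of $\chi_x$ a \emph{critical eigenvalue} at $x$ if the function $y\mapsto\chi_y(c)$ has a critical point at $x$. A point is singular for $F$ exactly when it has a critical eigenvalue (Section~\ref{sec/critical}). Our main result is the following.

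\begin{theorem}\label{thm/main}
Let $x$ be a singular point of the integral map of a smooth bi-Hamiltonian structure. Then $x$ is non-degenerate if and only if every critical eigenvalue $c$ at $x$ satisfies both of the following conditions:
\begin{itemize}
\item[(i)] $c$ is a simple root of $\chi_x$;
\item[(ii)] the local eigenvalue function $\lambda$ with $\lambda(x)=c$ has a Hessian of rank two at $x$.
\end{itemize}
In this case $(M,\omega,R)$ is, near $x$, the direct product of the following factors:
\begin{itemize}
\item[(a)] one structure, possibly a point, whose integral map is a submersion;
\item[(b)] for each real critical eigenvalue, a symplectic surface on which $R$ is multiplication by a Morse function;
\item[(c)] for each conjugate pair of non-real critical eigenvalues, a complex surface on which $\omega$ is the real part of a holomorphic symplectic form and $R$ is multiplication by a holomorphic Morse function.
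\end{itemize}
\end{theorem}

\begin{remark}
The factors (b) are the elliptic and hyperbolic components of the singularity, and the factors (c) are its focus-focus components. Multiple eigenvalues can occur, but only in the factor (a). The substance of the theorem is the necessity of (i), which we prove by computing one Taylor coefficient of a Lie derivative of $\omega_1$ in two ways.
\end{remark}

Theorem~\ref{thm/main} has strong global consequences.

\begin{corollary}\label{cor/closed}
Let $M$ be closed and connected, and suppose that all singular points of $F$ are non-degenerate. Then all eigenvalues are everywhere real and simple, and no singular point has a focus-focus component. The real Pontryagin classes of $M$ vanish. Moreover, there are classes $a_1,\dots,a_n\in H^2(M,\setR)$ with $a_i^2=0$ and $a_1\cdots a_n\neq0$.
\end{corollary}

In particular, the integral map has degenerate singular points whenever $M$ is closed and has either $b_2(M)<n$ or non-zero signature. This applies to every bi-Hamiltonian structure on an irreducible compact Hermitian symmetric space with $n\ge2$, including those studied in Ref.~\citenum{BQT}.

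We also determine how degenerate a singularity of corank one must be before a collision becomes possible. For analytic structures no singularity of type $A$, $D$ or $E$ allows one (Theorem~\ref{thm/simple}), whereas $x^4+y^4$ and $x^3+y^6$ both do.

The paper is organized as follows. Section~\ref{sec/main} relates the corank of $F$ to the critical eigenvalues and proves Theorem~\ref{thm/main}. Section~\ref{sec/examples} contains examples. In Section~\ref{sec/simple} we treat simple singularities by means of periods over vanishing cycles. Corollary~\ref{cor/closed} is proved in Section~\ref{sec/closed}, and Section~\ref{sec/discussion} describes what remains open.

\section{Critical Eigenvalues and Non-Degeneracy}
\label{sec/main}

We define Hamiltonian vector fields by $\iota_{X_f}\omega=df$. Since $\omega_1$ is skew-symmetric, $\omega(Ru,v)=\omega(u,Rv)$. Hence $\iota_{X_f}\omega_1=\iota_{RX_f}\omega=R^*df$. We complexify tangent spaces and allow complex-valued functions whenever this is needed.

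\subsection{The Critical Polynomial}
\label{sec/critical}

We regard $F$ as the map $x\mapsto\chi_x$ into the affine space $\Pol$ of monic real polynomials of degree $n$. A tangent vector at $\chi\in\Pol$ is a polynomial $v$ of degree less than $n$. Thus $T_\chi\Pol\simeq\setR[t]/(\chi)$. Let $C$ be the field of endomorphisms of $T\Pol$ given by multiplication by $t$ in this ring, that is, $Cv=tv+d\sigma_1(v)\,\chi$. Let $\ev_s$ be the covector $v\mapsto v(s)$. Then
\begin{align}\label{eq/C}
  (C^*-s)\,\ev_s=\chi(s)\,d\sigma_1 .
\end{align}

Every Nijenhuis operator $K$ satisfies $K^*d\det K=\det K\;d\operatorname{tr}K$, see Ref.~\citenum{BKM}. Taking $K=R-s$ and dividing by $2\chi(s)$ gives $(R^*-s)\,d\chi(s)=\chi(s)\,d\sigma_1$ on $M$. This holds for all $s$, since both sides are polynomial in $s$. Comparison with Eq.~\eqref{eq/C} gives
\begin{align}\label{eq/intertwine}
  dF\circ R=C\circ dF .
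\end{align}
It follows that the image of $dF_x$ is an ideal of $\setR[t]/(\chi_x)$.

\begin{definition}
The \emph{critical polynomial} $\kappa_x$ is the monic divisor of $\chi_x$ that generates the image of $dF_x$.
\end{definition}

The degree of $\kappa_x$ is the corank of $F$ at $x$. A root $c$ of $\chi_x$ is a root of $\kappa_x$ if and only if $\ev_c\circ dF_x=0$. So the roots of $\kappa_x$ are exactly the critical eigenvalues.

\subsection{Splitting}

We use two results on Nijenhuis operators from Ref.~\citenum{BKM}.
\begin{itemize}
\item If the characteristic polynomial at a point is a product of coprime real monic polynomials, then near that point the operator is a direct product of Nijenhuis operators with these characteristic polynomials.
\item If the operator has no real eigenvalues, then the endomorphism $J$ that acts as $i$ (respectively $-i$) on the generalized eigenspaces with eigenvalue in the upper (respectively lower) half-plane is an integrable complex structure.
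\end{itemize}
The next lemma is their standard consequence in our setting, cf.\ Ref.~\citenum{Turiel}.

\begin{lemma}\label{lem/split}
A factorization of $\chi_x$ into coprime real monic polynomials induces a local decomposition of $(M,\omega,R)$ as a direct product. Up to a local diffeomorphism of the target, $F$ is the product of the integral maps of the factors. Moreover:
\begin{itemize}
\item[(a)] The factor of a simple real eigenvalue is a surface on which $R$ is multiplication by a function $\lambda$.
\item[(b)] The factor of a conjugate pair of simple non-real eigenvalues is a complex surface. On it $R$ is multiplication by a holomorphic function $\lambda$, and $\omega$ is the real part of a holomorphic symplectic form.
\end{itemize}
\end{lemma}

\begin{proof}
Generalized eigenspaces of $R$ for distinct eigenvalues are $\omega$-orthogonal. Hence $\omega$ and $\omega_1$ are block diagonal in coordinates that split $R$. Since the forms are closed, each block depends only on its own coordinates and is closed. The claim about $F$ holds because multiplication of coprime monic polynomials is a local diffeomorphism.

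The generalized eigenspace of a simple eigenvalue is a symplectic plane, on which $\omega_1$ is a multiple of $\omega$. So $R$ is scalar there, which proves (a).

In case (b) we obtain $R=\operatorname{Re}\lambda+(\operatorname{Im}\lambda)J$, where $\operatorname{Im}\lambda>0$. Equations~\eqref{eq/C} and~\eqref{eq/intertwine} give $R^*d\lambda=\lambda\,d\lambda$, so $\lambda$ is holomorphic. The two eigenspaces of $J$ are $\omega$-orthogonal, so $\omega$ is the real part of a $(2,0)$-form. This form is holomorphic because $d\omega=0$.
\end{proof}

\subsection{Linearization at a Non-Degenerate Point}

Let $x$ have corank $k\ge1$, and let $L$ be the span of the vectors $X_{\sigma_i}(x)$. Then $L$ is isotropic of dimension $n-k$, and $\ker dF_x=L^\omega$. Let $\mathcal K\subset T^*_{F(x)}\Pol$ be the annihilator of the image of $dF_x$. For $\xi\in\mathcal K$, the Hessian of $\xi\circ F$ induces a quadratic form on $L^\omega/L$.

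\begin{definition}
The point $x$ is \emph{non-degenerate} if these quadratic forms span a Cartan subalgebra of $\mathfrak{sp}(L^\omega/L)$.
\end{definition}

This property is unchanged by local diffeomorphisms of the target. A singular point of a product is non-degenerate if and only if each of its components is regular or non-degenerate.

By the Darboux--Carath\'eodory theorem there are symplectic coordinates $(p,\theta,z)\in\setR^{n-k}\times\setR^{n-k}\times\setR^{2k}$ centered at $x$, and affine coordinates on $\Pol$, in which
\begin{align}\label{eq/DC}
  F=\bigl(p,\,g(p,z)\bigr),\qquad g(0,0)=0,\quad dg(0,0)=0 .
\end{align}
For fixed $p$, the components $g_1,\dots,g_k$ commute as functions of $z$.

Assume now that $x$ is non-degenerate. Some linear combination of the $g_j$ has a non-degenerate Hessian in $z$. For small $p$ it therefore has a unique critical point $z(p)$ near $0$, which depends smoothly on $p$. The flows of the functions $g_j(p,\cdot)$ preserve this combination and hence fix $z(p)$. So $z(p)$ is critical for all of them.

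Thus $S=\{z=z(p)\}$ is a symplectic submanifold, and $F$ maps it submersively onto a submanifold $D\subset\Pol$ of codimension $k$. We have
\begin{align}\label{eq/S}
  dF(T_yM)=T_{F(y)}D\quad\text{for all }y\in S,\qquad T_xS\cap\ker dF_x=L .
\end{align}
The space $N=(T_xS)^\omega$ lies in $\ker dF_x$ and projects isomorphically onto $L^\omega/L$.

For $\xi\in\mathcal K\otimes\setC$, choose a function $G$ on $\Pol$ that vanishes on $D$ and has differential $\xi$ at $F(x)$. By Eq.~\eqref{eq/S}, the vector field $Y_G=X_{G\circ F}$ vanishes on $S$. Let $A_\xi$ be its linearization at $x$. This operator is zero on $T_xS$ and takes values in $N$. On $N$ it corresponds to the Hessian of $\xi\circ F$. In particular it depends only on $\xi$. The map $\xi\mapsto A_\xi|_N$ is an isomorphism onto a Cartan subalgebra $\mathfrak h$ of $\mathfrak{sp}(N\otimes\setC)$.

\begin{lemma}\label{lem/linear}
Let $x$ be non-degenerate. Then $R_x$ preserves $T_xS$, and $\kappa_x$ has simple roots. For each root $c$, the operator $A_{\ev_c}$ has eigenvectors $e_\pm\in N\otimes\setC$ with eigenvalues $\pm\mu\ne0$, such that
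\begin{align*}
  Re_\pm=c\,e_\pm,\qquad \omega(e_+,e_-)\ne0 .
\end{align*}
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq/intertwine} and~\eqref{eq/S}, the conormal bundle of $D$ is $C^*$-invariant. Given $G$ as above, we can therefore choose $G_1$ vanishing on $D$ with $dG_1=C^*dG$ along $D$. Then $RY_G-Y_{G_1}=\sum_i(b_i\circ F)X_{\sigma_i}$, where the functions $b_i$ vanish on $D$. Each $b_i\circ F$ vanishes at $x$ together with its differential. Consequently,
\begin{align}\label{eq/RA}
  R_xA_\xi=A_{C^*\xi}.
\end{align}

Write $N\otimes\setC=E_1\oplus\dots\oplus E_k$ as an orthogonal sum of symplectic planes adapted to $\mathfrak h$. This means that $\mathfrak h$ has a basis $B_1,\dots,B_k$, where $B_j$ has eigenvalues $\pm1$ on $E_j$ and is zero on the other planes. By Eq.~\eqref{eq/RA}, $R_xB_j$ belongs to $\mathfrak h$. It vanishes on the other planes, so $R_xB_j=c_jB_j$ for some number $c_j$. Hence $R_x=c_j$ on $E_j$. In particular $R_x$ preserves $N$, and therefore also $T_xS=N^\omega$.

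Equation~\eqref{eq/RA} now shows that $C^*$ is diagonalizable on $\mathcal K\otimes\setC$, with eigenvalues $c_j$. This space is dual to $\setC[t]/(\kappa_x)$. So the $c_j$ are the roots of $\kappa_x$, they are distinct, and the eigenvectors are the $\ev_{c_j}$. It follows that $A_{\ev_{c_j}}|_N$ is a non-zero multiple of $B_j$.
\end{proof}

Lemma~\ref{lem/linear} shows that two critical eigenvalues cannot collide. It leaves open the possibility that $\kappa_x$ and $\chi_x/\kappa_x$ have a common root. Excluding this requires one more derivative.

\subsection{The Obstruction to Collisions}

\begin{proposition}\label{prop/simple}
At a non-degenerate point $x$, every critical eigenvalue is a simple root of $\chi_x$.
\end{proposition}

\begin{proof}
Suppose that a critical eigenvalue $c_0$ is a multiple root of $\chi_x$. Write $\ev=\ev_{c_0}$, and let a prime denote differentiation in $t$. Put
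\begin{align*}
  w=-\frac{\chi_x}{t-c_0}\in T_{F(x)}\Pol\otimes\setC .
\end{align*}
Then
\begin{align}\label{eq/w}
  Cw=c_0w,\qquad d\sigma_1(w)=1,\qquad \ev(w)=0 .
\end{align}
Since $\kappa_x$ has simple roots, it divides $w$. Thus $w$ is tangent to $D$. So is $\kappa_x$ itself, whose degree is less than $n$.

\emph{Motion of the critical eigenvalue.}
Along $S$, the critical polynomial is the characteristic polynomial of $C$ on $T\Pol/TD$. Its simple root $c_0$ therefore extends to a smooth function $c$ on $D$. We extend $c$ to a neighborhood of $F(x)$ by composing it with a smooth retraction onto $D$.

On $D$ we have $\chi(c)=0$ and $\ev_c|_{TD}=0$. Differentiating the first identity and using the second gives
\begin{align}\label{eq/envelope}
  \chi'(c)\,dc=0\quad\text{on }TD .
\end{align}
Let $\nu$ be the differential of the function $\chi'(c)$ at $F(x)$, so that
\begin{align*}
  \nu(v)=v'(c_0)+\chi_x''(c_0)\,dc(v).
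\end{align*}
Since $\chi_x'(c_0)=0$, differentiating Eq.~\eqref{eq/envelope} at $F(x)$ gives $\nu(v_1)\,dc(v_2)=0$ for all $v_1,v_2$ tangent to $D$.

There are two cases. In the first, $dc$ vanishes on $T_{F(x)}D$, and hence on $T_{F(x)}\Pol$. In the second, $\nu$ vanishes on $T_{F(x)}D$. Then $\nu(\kappa_x)=0$ and $\kappa_x'(c_0)\ne0$ imply $\chi_x''(c_0)\ne0$. Moreover, $\nu(w)=0$ and $w'(c_0)=-\frac12\chi_x''(c_0)$ imply $dc(w)=\frac12$. In both cases, at $F(x)$,
\begin{align}\label{eq/speed}
  dc(w)\in\{0,\tfrac12\},\qquad \nu(w)\,dc=0 .
\end{align}

\emph{Computation on the base.}
Let $G=\chi(c)$. This function vanishes on $D$, and $dG=\ev_c+\chi'(c)\,dc$. In particular $dG=\ev$ at $F(x)$. By Eq.~\eqref{eq/C}, the $1$-form $\alpha=(C^*-c_0)\,dG$ equals
\begin{align*}
  \alpha=G\,d\sigma_1+(c-c_0)\,\ev_c+\chi'(c)\,(C^*-c_0)\,dc .
\end{align*}
The three coefficients $G$, $c-c_0$ and $\chi'(c)$ vanish at $F(x)$. At that point, therefore,
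\begin{align*}
  d\alpha=\ev\wedge d\sigma_1+dc\wedge\ev+\nu\wedge(C^*-c_0)\,dc .
\end{align*}
By Eqs.~\eqref{eq/w} and~\eqref{eq/speed}, the last term has zero contraction with $w$, and
\begin{align}\label{eq/base}
  \iota_w\,d\alpha=\bigl(dc(w)-1\bigr)\,\ev,\qquad dc(w)-1\ne0 .
\end{align}

\emph{Computation in phase space.}
Let $Y=Y_G$ and $A=A_\ev$, and let $e_\pm$ and $\mu$ be as in Lemma~\ref{lem/linear}. The form $\Omega=\omega_1-c_0\omega$ is closed, and $\iota_Y\Omega=F^*\alpha$ by Eq.~\eqref{eq/intertwine}. Hence
\begin{align}\label{eq/Lie}
  \mathcal L_Y\Omega=F^*d\alpha .
\end{align}
Choose $W\in T_xS\otimes\setC$ with $dF(W)=w$. Fix local coordinates at $x$, and extend $W$ and $e_\pm$ as constant vector fields. We evaluate both sides of Eq.~\eqref{eq/Lie} on $(W,e_-)$ and differentiate at $x$ in the direction $e_+$.

Since $dF_x(e_-)=0$, the right-hand side gives $d\alpha(w,u)$, where $u=D^2F(e_+,e_-)$. We have $\ev(u)=\omega(Ae_+,e_-)=\mu\,\omega(e_+,e_-)\ne0$. By Eq.~\eqref{eq/base}, the result is non-zero.

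On the left-hand side we start from
\begin{align*}
  (\mathcal L_Y\Omega)(W,e_-)=(\partial_Y\Omega)(W,e_-)+\Omega(\partial_WY,e_-)+\Omega(W,\partial_{e_-}Y).
\end{align*}
Recall that $Y(x)=0$, that $AW=0$, and that $e_-\in\ker\Omega_x$. With $Z=D^2Y(e_+,e_-)$, the derivatives of the three terms are
\begin{align*}
  \mu\,(\partial_{e_+}\Omega)(W,e_-),\qquad 0,\qquad -\mu\,(\partial_{e_+}\Omega)(W,e_-)+\Omega_x(W,Z).
\end{align*}
Their sum is $\Omega_x(W,Z)=\omega\bigl((R-c_0)W,Z\bigr)$.

Differentiating the identity $dF(Y)=0$ in the directions $e_+$ and $e_-$ gives
\begin{align*}
  dF(Z)=-D^2F(Ae_+,e_-)-D^2F(e_+,Ae_-)=0 .
\end{align*}
So $Z$ lies in $L^\omega\otimes\setC$. On the other hand, $(R-c_0)W$ is tangent to $S$ by Lemma~\ref{lem/linear}, and $dF$ maps it to $(C-c_0)w=0$. By Eq.~\eqref{eq/S} it lies in $L\otimes\setC$. The left-hand side therefore gives zero, which is a contradiction.
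\end{proof}

\subsection{Proof of Theorem~\ref{thm/main}}

By Proposition~\ref{prop/simple}, non-degeneracy implies (i). So we may assume that (i) holds for all critical eigenvalues, and it remains to show that non-degeneracy is then equivalent to (ii).

By (i), the polynomial $\kappa_x$ has simple roots and is coprime to $\chi_x/\kappa_x$. Apply Lemma~\ref{lem/split} to the factorization of $\chi_x$ into $\chi_x/\kappa_x$ and the irreducible real factors of $\kappa_x$. For a critical eigenvalue $c$ we have $0=\ev_c\circ dF_x=-\chi_x'(c)\,d\lambda_x$. Hence the factors that come from $\kappa_x$ have rank zero at $x$. They account for the whole corank $\deg\kappa_x$, so the remaining factor is regular.

The integral map of a real factor is $\lambda$. Its singular point is non-degenerate exactly when $\lambda$ is Morse there. The integral map of a complex factor is equivalent to $(\operatorname{Re}\lambda,\operatorname{Im}\lambda)$. Its linearized Hamiltonian vector fields span the complex multiples of one element of $\mathfrak{sl}(2,\setC)$. This element is nilpotent if the complex Hessian of $\lambda$ is degenerate. Otherwise its multiples form a Cartan subalgebra of $\mathfrak{sp}(4,\setR)$ of focus-focus type.

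Each $\lambda$ depends only on its own factor. So in both cases the condition is (ii), and the decomposition is the one stated. \qed

\section{Examples}
\label{sec/examples}

We first show that all the possibilities in Theorem~\ref{thm/main} occur. We then construct singular points with a double critical eigenvalue, and finally exclude a familiar degenerate singularity.

\subsection{Products}

The operator $C$ on the space of monic polynomials of degree $m$ is Nijenhuis, since it equals $\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ wherever the roots are (complex) coordinates. Its cotangent lift is a bi-Hamiltonian structure whose integral map is the bundle projection. This gives a regular factor with any prescribed polynomial at the base point.

Multiply it by planes with $\lambda=c+x^2+y^2$ or $\lambda=c+xy$, and by copies of $\setC^2$ with $\lambda=c+z_1z_2$ and $\operatorname{Im}c>0$. Choose the constants so that different factors have no common eigenvalue. The result is a non-degenerate point of any prescribed rank and Williamson type. Its non-critical eigenvalues can have arbitrary multiplicities.

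\subsection{Quasi-Homogeneous Collisions}
\label{sec/collision}

On $\setR^4$ take $\omega=dp\wedge d\theta+dx\wedge dy$. Let $P(x,y)$ be a polynomial with $a\,xP_x+b\,yP_y=P$, where $a+b=\frac12$. The form $\zeta=2(a\,x\,dy-b\,y\,dx)$ satisfies $d\zeta=dx\wedge dy$ and $dP\wedge\zeta=2P\,dx\wedge dy$. Define
\begin{align*}
  \omega_1=p\,\omega+dP\wedge d\theta+dp\wedge\zeta .
\end{align*}
This form is closed, and $\chi(t)=(t-p)^2-2P$.

When $\omega$ and $\omega_1$ are closed, $R$ is Nijenhuis if and only if $\omega(R^2\cdot,\cdot)$ is closed \cite{MagriMorosi}. Since $\chi(R)=0$, the latter form is $\sigma_1\omega_1+\sigma_2\omega$, with $\sigma_1=2p$ and $\sigma_2=2P-p^2$. Its differential is
\begin{align*}
  2\,dp\wedge dP\wedge d\theta+2\,dP\wedge dp\wedge d\theta=0 .
\end{align*}
We thus obtain a bi-Hamiltonian structure. For $P=x^4+y^4$ or $P=x^3+y^6$, the origin is a point of corank one, and its critical eigenvalue is double.

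For $P=(x^2+y^2)^2$, the fibers of $F$ are those of the elliptic system $(p,x^2+y^2)$, although $F$ itself is degenerate. Theorem~\ref{thm/main} is therefore a statement about the map $F$, and not only about its level sets.

\subsection{Parabolic Orbits}

By Theorem~\ref{thm/main}, the local bifurcation diagram of a non-degenerate point lies in the affine subspaces $\{\chi(c)=0\}$ of $\Pol$, where $c$ runs over its critical eigenvalues. For $n=2$, the image of a connected family of non-degenerate points of rank one is therefore a straight segment.

Near a parabolic orbit there are two such families. Their images are the two distinct branches of a semicubical cusp \cite{BGK}. Two straight segments that leave a point in the same direction coincide near that point. Hence the integral map of a smooth bi-Hamiltonian structure with $n=2$ has no parabolic orbits.

\section{Simple Singularities}
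\label{sec/simple}

In this section the structure is real-analytic and $x$ has corank one. In the coordinates of Eq.~\eqref{eq/DC}, a slice of the complexified fiber transverse to $L$ is the plane curve $g(0,z)=0$. We call $x$ \emph{simple} if this curve has a singularity of type $A$, $D$ or $E$.

\begin{theorem}\label{thm/simple}
At a simple point of corank one, the critical eigenvalue is a simple root of $\chi_x$. Consequently, the structure is locally the product of a regular factor and a surface.
\end{theorem}

Section~\ref{sec/collision} shows that the conclusion fails for singularities of types $X_9$ and $J_{10}$, which are the first non-simple singularities of plane curves \cite{AGV}.

\subsection{Periods over Vanishing Cycles}

Complexify near $x$, and let $\Delta$ be the discriminant of the map $(p,z)\mapsto(p,g(p,z))$. We use the following classical facts \cite{AGV}.
\begin{itemize}
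\item The germ $\Delta$ is a hypersurface, and the critical set is finite over it. The Milnor fibers form a locally trivial fibration over its complement.
\item Nearby critical points are again simple, and a deformation of a simple singularity with constant Milnor number is trivial. Thus, near a critical point over a generic point of $\Delta$, there are coordinates in which $g=g_0(p)+P(z)$. Here $P$ is quasi-homogeneous of degree one, and its two weights have sum $\rho>\frac12$.
\item For such $P$, the form $z_1\,dz_2$ has a non-zero period on the curve $P=1$.
\end{itemize}

Let $\eta$ be a holomorphic primitive of $\omega$ near $x$. A continuous family of $1$-cycles $\gamma$ in the Milnor fibers defines a \emph{period} $I=\oint_\gamma\eta$. This is a multivalued holomorphic function on the complement of $\Delta$.

Near a generic point of $\Delta$, take $s=g-g_0(p)$ as a local equation of $\Delta$. The last two facts and quasi-homogeneous scaling give a period with
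\begin{align}\label{eq/period}
  I\not\equiv0,\qquad I=O(|s|^\rho),\qquad \rho>\tfrac12 .
\end{align}
The estimate is locally uniform in $p$ when $\arg s$ is bounded.

The next lemma is the separation property of the actions \cite{Brouzet,Fernandes}, applied to vanishing cycles.

\begin{lemma}\label{lem/separate}
Use the roots $\lambda_1,\dots,\lambda_n$ as local coordinates where they are distinct. Then every period satisfies $\partial_i\partial_jI=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
We have $dI(v)=\oint_\gamma\iota_{\tilde v}\omega$, where $\tilde v$ is a lift of $v$ along $\gamma$. The choice of lift is irrelevant because the fibers are Lagrangian. Let $I_1$ be the integral over $\gamma$ of a primitive of $\omega_1$. By Eq.~\eqref{eq/intertwine}, $R\tilde v$ is a lift of $Cv$, so $dI_1=C^*dI=\sum_i\lambda_i\,\partial_iI\,d\lambda_i$. Closedness of this form means that $(\lambda_i-\lambda_j)\,\partial_i\partial_jI=0$.
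\end{proof}

\subsection{Proof of Theorem~\ref{thm/simple}}

The critical eigenvalue is real, since $\deg\kappa_x=1$. Split off the other eigenvalues by Lemma~\ref{lem/split}, and subtract a constant from $R$. We may then assume that $\chi_x=t^n$. Suppose, for a contradiction, that $n\ge2$.

Near a generic point of $\Delta$, choose a critical point that depends holomorphically on its critical value. The image of $dF$ at this critical point is $T\Delta$. Its critical eigenvalue $c$ therefore satisfies $\chi(c)=0$ and $\ev_c|_{T\Delta}=0$. As in Eq.~\eqref{eq/envelope}, we get $\chi'(c)\,dc=0$ on $\Delta$.

So each irreducible component of the germ $\Delta$ either consists of polynomials with a multiple root, or is a hyperplane $\chi(c)=0$ with $c$ constant. In the second case $c=0$, because the component contains $t^n$.

\emph{Components of the first kind do not occur.}
At a generic point of such a component exactly two roots coincide, say $\lambda_1=\lambda_2$. There $s$ is a non-vanishing function times $(\lambda_1-\lambda_2)^2$. Pull back the period of Eq.~\eqref{eq/period} to a small polydisc of roots, with the hypersurface $\lambda_1=\lambda_2$ removed.

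The fundamental group of this set is cyclic. A generator can be represented by moving only $\lambda_1$, and also by moving only $\lambda_2$. By Lemma~\ref{lem/separate}, each $\partial_jI$ is therefore single-valued and is a holomorphic function of $\lambda_j$ alone. Hence $I$ extends holomorphically to the polydisc.

Since $I=O(|\lambda_1-\lambda_2|^{2\rho})$ and $2\rho>1$, both $I$ and $dI$ vanish on $\lambda_1=\lambda_2$. Each $\lambda_j$ ranges over an open set on this hypersurface, so $\partial_jI\equiv0$ for all $j$. Thus $I\equiv0$, contrary to Eq.~\eqref{eq/period}.

\emph{The hyperplane does not occur.}
We now know that $\Delta=\{\chi(0)=0\}$. Take the period of Eq.~\eqref{eq/period} near a generic point of $\Delta$, where $\lambda_1=0$ and the other roots are distinct and non-zero.

This period continues analytically over all polynomials whose roots lie in a small punctured disc $0<|\lambda|<\delta$. Writing $\lambda_j=e^{u_j}$, we obtain a holomorphic function $I(u_1,\dots,u_n)$ on a product of half-planes.

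The function is symmetric. Indeed, near a point with $u_1=\dots=u_n$ it is the pullback of a single-valued function of the polynomial. Together with Lemma~\ref{lem/separate}, this gives
\begin{align*}
  I=f(u_1)+\dots+f(u_n)
\end{align*}
for one holomorphic function $f$.

Let $\operatorname{Re}u_1\to-\infty$, with $\operatorname{Im}u_1$ and $u_2,\dots,u_n$ fixed. By Eq.~\eqref{eq/period}, $I\to0$ for all $(u_2,\dots,u_n)$ in an open set. Hence $f(u_2)+\dots+f(u_n)$ is constant on that set. Since $n\ge2$, the function $f$ is constant. So $I\equiv0$, which is again a contradiction.

Thus $n=1$ after the reduction, that is, the critical eigenvalue is simple. The product decomposition follows from Lemma~\ref{lem/split}. \qed

\section{Closed Manifolds}
\label{sec/closed}

In this section we prove Corollary~\ref{cor/closed}. Under its hypotheses, every point has a neighborhood with the product form of Theorem~\ref{thm/main}. At a regular point there is only the factor (a).

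\subsection{The Eigenvalues}

Suppose that a non-real eigenvalue occurs somewhere. By compactness we can choose a point $x$ and an eigenvalue $c$ at $x$ with the largest possible imaginary part.

If $c$ belongs to the regular factor, then the polynomial of that factor takes all nearby values. Otherwise $c$ is the value of a non-constant holomorphic function. In both cases a nearby point has an eigenvalue with larger imaginary part, which is impossible. So all eigenvalues are real, and there are no focus-focus components.

A multiple real eigenvalue would belong to the regular factor. Its polynomial would then have non-real roots at nearby points. Hence the eigenvalues are everywhere simple, and they define smooth functions $\lambda_1<\dots<\lambda_n$.

\subsection{Cohomology and Characteristic Classes}

Let $E_i$ be the bundle of eigenplanes of $\lambda_i$. By Lemma~\ref{lem/split}, $\omega=\sum_i\omega^{(i)}$, where $\omega^{(i)}$ is a closed form of rank two with kernel $\bigoplus_{j\ne i}E_j$. The classes $a_i=[\omega^{(i)}]$ satisfy $a_i^2=0$ and $n!\,a_1\cdots a_n=[\omega]^n\ne0$.

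The vector field $X_{\lambda_i}$ is a section of $E_i$. By Theorem~\ref{thm/main}, it vanishes transversally along a closed submanifold $Z_i$ tangent to $\bigoplus_{j\ne i}E_j$.

The local product charts make $E_i|_{Z_i}$ a flat bundle. Its holonomy preserves the area form and the Hessian of $\lambda_i$. On each component of $Z_i$ the holonomy therefore lies in $\mathrm{SO}(2)$ or in $\mathrm{SO}(1,1)$. In the first case the bundle has a flat metric connection. In the second case it is a sum of two real line bundles. In both cases its real Euler class vanishes.

The Euler class $e(E_i)$ is Poincar\'e dual to $Z_i$, suitably oriented, and we have just seen that it restricts to zero on $Z_i$. Hence $e(E_i)^2=0$ in real cohomology. The total real Pontryagin class of $M$ is thus $\prod_i\bigl(1+e(E_i)^2\bigr)=1$. This completes the proof of Corollary~\ref{cor/closed}. \qed

\begin{remark}
The hypotheses of Corollary~\ref{cor/closed} hold on every product of closed oriented surfaces, if the eigenvalues are Morse functions on the factors with disjoint ranges.
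\end{remark}

\section{Discussion}
\label{sec/discussion}

The singular points of the integral map of a bi-Hamiltonian structure are detected by its critical eigenvalues. We have shown that the non-degenerate ones are exactly the products of a regular factor with real and complex Morse factors, no two factors sharing an eigenvalue. In particular, a focus-focus component always comes from a simple non-real eigenvalue and carries a compatible complex structure.

The periods explain where the threshold for collisions lies. A vanishing period is a sum of functions of the individual eigenvalues. Along a generic collision it must therefore behave like $\lambda_1-\lambda_2$, which is the square root of a local equation of the discriminant. The periods of a Morse point vanish to order one, and those of every simple singularity vanish to order greater than one half. The exponent one half is first reached by the examples of Section~\ref{sec/collision}.

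We have not classified the degenerate singular points in general. Two natural problems remain. The first is to extend Theorem~\ref{thm/simple} to higher corank. The second is to describe the structures for which $F$ is degenerate but factors through a non-degenerate integrable system, as it does for $P=(x^2+y^2)^2$.

\end{document}
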